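\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathsf E}

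\title[Low-lying spectrum and energy levels of the KMP model]
{Aldous' identity up to one eigenvalue and the order of energy levels for the KMP model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27, 05C50.}
\keywords{Spectral gap; KMP model; Dirichlet distribution; ordering of energy levels; hidden model}

\begin{document}

\begin{abstract}
The Kipnis--Marchioro--Presutti (KMP) model redistributes energy along the edges of a weighted graph or hypergraph. Its spectral gap is attained by a polynomial of degree at most two, and may be smaller than the gap $\lambda$ of the underlying random walk. We show that, for uniform redistribution on any weighted graph, at most one nonzero eigenvalue lies below $\lambda$. On any hypergraph, and for all Dirichlet parameters not smaller than one, there are at most two. We then study the order of the numbers $\omega_k$, the lowest eigenvalues in degree $k$, a problem raised by Alon and Puder. The inequality $\omega_j\le\omega_k$, $j\ne k$, holds for all hypergraphs and all parameters if and only if $j$ is even and $j<k$. Already for uniform redistribution, $\omega_j\le\omega_{j+2}$ fails for every odd $j\ge3$. The proofs combine the nested eigenstructure of the model with a quartic Lyapunov function for its hidden dual and a comparison of three-particle and one-particle Dirichlet forms.
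\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the \emph{KMP model} \cite{KMP}, each site $x$ of a finite set $V$ carries an energy $\eta_x\ge0$, and the total energy equals one. The dynamics is specified by two families of weights:
\begin{itemize}
\item each block $B\subseteq V$ is updated at rate $w_B\ge0$;
\item at an update, the energy in $B$ is shared among its sites according to a Dirichlet vector with parameters $(\alpha_x)_{x\in B}$.
\end{itemize}
The original model has $\alpha\equiv1$ (uniform redistribution) and blocks of size two. Precise definitions are in Section \ref{sec:setting}.

The generator is self-adjoint and preserves the polynomials of any given degree. Its spectrum therefore splits into finite \emph{levels}. Level $k$ consists of the eigenvalues that are added when passing from degree $k-1$ to degree $k$ or, in the discrete version of the model, from $k-1$ to $k$ particles. We write $\omega_k$ for the lowest eigenvalue of the negative generator at level $k$. In particular,
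\[
\lambda\eqdef\omega_1
\]
is the spectral gap of a single random walk.

\subsection{Aldous' identity up to one eigenvalue}
For the interchange process on a weighted graph, no nonzero eigenvalue lies below the gap of the random walk. This was conjectured by Aldous and proved by Caputo, Liggett and Richthammer \cite{CLR}. The uniform KMP model behaves in the same way on the segment \cite{CLL}, but not on the complete graph, where $\omega_2=(n+1)/3<n/2=\lambda$ for $n=|V|\ge3$; see \cite{CCL,AP}. For the related inclusion process, Kim and Sau proved the one-particle identity when all parameters are at least one \cite{KS1}, and showed that it can fail for small parameters \cite{KS2}.

On general graphs, Kim, Quattropani and Sau \cite{KQS} showed that the KMP gap is comparable to $\lambda$. Caputo, Quattropani and Sau \cite{CQS} recently proved that, for all $\alpha$ and $w$,
\begin{equation}\label{eq:CQS}
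\inf_{k\ge1}\omega_k=\min\{\lambda,\omega_2\},
\end{equation}
and that $\omega_2\ge\frac23\lambda$ if $\alpha_{\min}\eqdef\min_x\alpha_x\ge1$. This identifies the gap, but does not say how much of the spectrum lies between $\omega_2$ and $\lambda$.

Our first result (\textbf{Theorem \ref{th:graph}}) answers this question for the uniform model: on every weighted graph,
\begin{equation}\label{eq:intro-main}
\omega_k\ge\lambda,\qquad k\ge3,
\end{equation}
and level two has at most one eigenvalue below $\lambda$. Thus, Aldous' identity fails by at most a single eigenvalue, whatever the size of the graph. The constant in \eqref{eq:intro-main} is optimal, and the statement is false for $\alpha\equiv a$ with any $a<1$. On hypergraphs with $\alpha_{\min}\ge1$, we prove \eqref{eq:intro-main} for $k\ge4$, and deduce that there are at most two exceptional eigenvalues (\textbf{Theorem \ref{th:hypergraph}}).

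\subsection{The order of the levels}
Alon and Puder \cite{AP} identified level $k$ of the uniform model with the torus-invariant part of the representation $(k,0,\ldots,0,-k)$ of the unitary group. They drew attention to the numbers $\omega_k$ and proposed a conjecture about their order; see \cite[Section 1.4]{AP}. The sequence $(\omega_k)$ need not be monotone. For instance, on the triangle with unit rates and $\alpha\equiv1$,
\[
\omega_k=2-\frac{2}{k+1}\quad(k\text{ even}),\qquad
\omega_k=2-\frac{1}{k+1}\quad(k\text{ odd}).
\]
Here each parity class is increasing, and it is natural to ask whether $\omega_j\le\omega_{j+2}$ always holds.

We treat the more general question of which inequalities $\omega_j\le\omega_k$ are valid on all hypergraphs. The answer depends on the parity of $j$.
\begin{enumerate}[(i)]
\item An even level lies below all later levels (\textbf{Theorem \ref{th:even}}). This is a direct extension of the approach of \cite{CQS}.
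\item Odd levels are not ordered. For $\alpha\equiv1$, every odd $j$ and every $k$ with $j<k\le2j$, some hypergraph with three blocks has $\omega_k<\omega_j$ (\textbf{Theorem \ref{th:odd}}). In particular, $\omega_5<\omega_3$ on an explicit hypergraph with eleven sites.
\end{enumerate}
When $\alpha$ is allowed to vary, we obtain a complete classification (\textbf{Corollary \ref{cor:classification}}). For $\alpha\equiv1$, we leave two cases open: $(j,k)=(1,3)$ on hypergraphs that are not graphs, and $k>2j$ with $j\ge3$ odd.

\subsection{Organization of the paper}
Section \ref{sec:setting} defines the model, states the results and outlines the proofs. Section \ref{sec:structure} recalls two representations of the levels. We prove Theorem \ref{th:even} in Section \ref{sec:even}, Theorems \ref{th:graph} and \ref{th:hypergraph} in Section \ref{sec:low}, and Theorem \ref{th:odd} in Section \ref{sec:odd}. Section \ref{sec:final} discusses sharpness and the remaining cases.

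\section{Setting and main results}\label{sec:setting}

Throughout, $V$ has $n\ge2$ sites, the site weights $\alpha=(\alpha_x)_{x\in V}$ are positive, and the block weights $w=(w_B)$ are nonnegative and indexed by the sets $B\subseteq V$ with $|B|\ge2$. We call $w$ a \emph{graph} if $w_B=0$ for $|B|>2$. We assume that $w$ is connected, that is, that the minimum cut
\begin{equation}\label{eq:mincut}
w_*\eqdef\min_{\varnothing\ne S\subsetneq V}\ \sum_{B:\ B\cap S\ne\varnothing,\ B\setminus S\ne\varnothing}w_B
\end{equation}
is positive. We write $\alpha(B)=\sum_{x\in B}\alpha_x$, $\eta(B)=\sum_{x\in B}\eta_x$, and $(a)_k=a(a+1)\cdots(a+k-1)$.

\subsection{Model}
Let $\gamma$ be the Dirichlet distribution with parameters $\alpha$ on the simplex $\{\eta\in[0,1]^V:\eta(V)=1\}$. An update of $B$ replaces $(\eta_x)_{x\in B}$ by $\eta(B)\,U$, where $U$ is an independent Dirichlet vector with parameters $(\alpha_x)_{x\in B}$. The corresponding operator $E_B$ is the conditional expectation in $L^2(\gamma)$ given $(\eta_x)_{x\notin B}$. The negative generator of the KMP model is
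\[
\cH\eqdef\sum_Bw_B\,(1-E_B).
\]

Let $\cP_k$ be the space of polynomials of degree at most $k$ on the simplex, and let $\cQ_k$ be the orthogonal complement of $\cP_{k-1}$ in $\cP_k$. Each $E_B$ is self-adjoint and preserves $\cP_k$, hence also $\cQ_k$. The mean-zero functions in $L^2(\gamma)$ form the orthogonal sum of the finite-dimensional spaces $\cQ_k$, $k\ge1$. \emph{Level $k$} is the spectrum of $\cH$ on $\cQ_k$, counted with multiplicity, and $\omega_k=\omega_k(\alpha,w)$ is its minimum.

For $v\in\R^V$, let $\bar v_B$ be its $\alpha$-weighted average on $B$, and let $P_Bv$ be obtained from $v$ by replacing its entries in $B$ with $\bar v_B$. Set
\[
\Var_B(v)\eqdef\sum_{x\in B}\alpha_x\,(v_x-\bar v_B)^2 .
\]
We have $E_B(\eta\cdot v)=\eta\cdot P_Bv$, and the $\gamma$-variance of $\eta\cdot v$ is a constant multiple of $\Var_V(v)$. Hence, $\lambda=\omega_1>0$ is the best constant in the one-particle inequality
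\begin{equation}\label{eq:RW}
\sum_Bw_B\Var_B(v)\ge\lambda\Var_V(v),\qquad v\in\R^V.
\end{equation}

\subsection{Eigenvalues below the one-particle gap}

\begin{theorem}\label{th:graph}
Let $\alpha\equiv1$ and let $w$ be a graph. Then $\omega_k\ge\lambda$ for all $k\ge3$. On mean-zero functions, $\cH$ has at most one eigenvalue smaller than $\lambda$, counted with multiplicity. If present, it equals $\omega_2$.
\end{theorem}

In terms of convergence to equilibrium, there is a normalized $\psi\in\cQ_2$ such that
\[
\big\|e^{-t\cH}f-\gamma(f)-e^{-\omega_2t}\,\gamma(f\psi)\,\psi\big\|_{L^2(\gamma)}\le e^{-\lambda t}\,\|f\|_{L^2(\gamma)},
\qquad f\in L^2(\gamma),\ t\ge0 .
\]

\begin{theorem}\label{th:hypergraph}
Let $\alpha_{\min}\ge1$ and let $w$ be arbitrary. Then $\omega_k\ge\lambda$ for all $k\ge4$. On mean-zero functions, $\cH$ has at most two eigenvalues smaller than $\lambda$, counted with multiplicity: at most one at level two and at most one at level three.
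\end{theorem}

\subsection{Even and odd levels}

\begin{theorem}\label{th:even}
For all $\alpha$ and $w$, the following hold.
\begin{enumerate}[(a)]
\item If $j$ is even and $k\ge j$, then $\omega_j\le\omega_k$. Moreover, the sequence $(\omega_{2i})_{i\ge1}$ is concave.
\item We have $\omega_k\le w_*$ for all $k$, and $\omega_k\to w_*$ as $k\to\infty$. In particular, $w_*$ is the bottom of the essential spectrum of $\cH$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:odd}
Let $j$ be odd, let $k>j$, and let $a>0$ satisfy
\begin{equation}\label{eq:odd-condition}
2\,\frac{(a)_k}{(2a)_k}>\frac{(a)_j}{(2a)_j}.
\end{equation}
Then there is a hypergraph with three blocks on which $\omega_k<\omega_j$ for $\alpha\equiv a$. Condition \eqref{eq:odd-condition} holds for all sufficiently small $a$. For $a=1$, it holds exactly when $k\le2j$.
\end{theorem}

\begin{corollary}\label{cor:classification}
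Let $j\ne k$ be positive integers. The inequality $\omega_j\le\omega_k$ holds for all $V$, $\alpha$ and $w$ if and only if $j$ is even and $j<k$.
\end{corollary}

\subsection{Proofs outline}
The levels can be read from the \emph{hidden model}, a random averaging dynamics on $\R^V$. There, $\omega_k$ is bounded below by the decay rate of the $k$-th moment of the oscillation, with equality for even $k$. This gives Theorem \ref{th:even}. It also reduces all levels $k\ge4$ to finding one quartic function that decays at rate $\lambda$. We use the sum of the fourth powers of all differences, and control it by applying \eqref{eq:RW} to the rows of the matrix of squared differences.

Levels two and three are studied through the discrete particle system. By restricting a function of $k$ particles to the diagonals of $V^k$, we find that a single linear constraint restores the rate $\lambda$. For three particles on a graph, a suitably weighted family of such restrictions removes this constraint.

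The counterexamples have two modes, localized at two different sites, whose overlap has sign $(-1)^k$. A third, light block couples them with a positive sign. At an odd level the two effects can be tuned to cancel. At a higher level the overlap is negligible while the coupling is not, and the eigenvalue drops.

\section{General eigenstructure}\label{sec:structure}

Both representations below are known. We include the short derivations to fix notation.

\subsection{The hidden model}
This process appears in \cite{DFG,GRT}, and is used for spectral gaps in \cite{KQS,CQS}. Given $\theta\in\R^V$ and a block $B$, let $\theta^B$ be the random vector obtained by replacing every entry of $\theta$ in $B$ with the common value $\sum_{x\in B}U_x\theta_x$, where $U$ is as above. The hidden model $(\theta_t)_{t\ge0}$ performs the move $\theta\mapsto\theta^B$ at rate $w_B$. Its negative generator is
\[
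\cK g(\theta)\eqdef\sum_Bw_B\,\big(g(\theta)-\E\,g(\theta^B)\big).
\]
Let $\cG_k$ be the space of homogeneous polynomials of degree $k$ on $\R^V$ that are invariant under $\theta\mapsto\theta+c\one$, $c\in\R$.

\begin{lemma}\label{lem:hidden}
For all $k\ge1$, the operator $\cK$ preserves $\cG_k$, and $\cK|_{\cG_k}$ is similar to $\cH|_{\cQ_k}$.
\end{lemma}

\begin{proof}
For $f\in\cQ_k$, set $\hat f(\theta)=\int f(\eta)\,(\eta\cdot\theta)^k\,\gamma(d\eta)$. Since $\eta(V)=1$ and $f\perp\cP_{k-1}$, we have $\hat f\in\cG_k$. The functions $\eta\mapsto(\eta\cdot\theta)^k$ span $\cP_k$, so $f\mapsto\hat f$ is injective. It is bijective, as both spaces have dimension $\binom{n+k-2}{k}$. Finally, $E_B(\eta\cdot\theta)^k=\E\,(\eta\cdot\theta^B)^k$. By self-adjointness of $E_B$, this gives $\widehat{E_Bf}(\theta)=\E\,\hat f(\theta^B)$.
\end{proof}

\subsection{The particle system}
For $\mathbf x\in V^k$, let $n_u(\mathbf x)$ be the number of coordinates equal to $u$. For $F:V^k\to\R$, set
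\[
\|F\|_k^2\eqdef\sum_{\mathbf x\in V^k}\pi_k(\mathbf x)\,F(\mathbf x)^2,
\qquad
\pi_k(\mathbf x)\eqdef\prod_{u\in V}(\alpha_u)_{n_u(\mathbf x)} .
\]
Call $\mathbf x$ and $\mathbf y$ \emph{$B$-equivalent} if, for each $i$, either $x_i=y_i$ or $x_i,y_i\in B$. Let $\sE_BF$ be the $\pi_k$-weighted average of $F$ over $B$-equivalence classes, and define
\[
\cE_k(F)\eqdef\sum_Bw_B\,\|F-\sE_BF\|_k^2 .
\]
Finally, let $\cT_k$ be the space of symmetric $F:V^k\to\R$ such that
\begin{equation}\label{eq:kernel}
\sum_{z\in V}\big(\alpha_z+n_z(\mathbf x)\big)\,F(\mathbf x,z)=0,\qquad\mathbf x\in V^{k-1}.
\end{equation}
This is the kernel of the creation operator used in \cite{KS1,KS2}.

\begin{lemma}\label{lem:particles}
Level $k$ is the list of eigenvalues of the form $\cE_k$ on $(\cT_k,\|\cdot\|_k)$.
\end{lemma}

\begin{proof}
The map $F\mapsto f_F=\sum_{\mathbf x}F(\mathbf x)\,\eta_{x_1}\cdots\eta_{x_k}$ is a bijection from symmetric functions onto $\cP_k$. For $\mathbf y\in B^m$, the Dirichlet moment formula gives
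\[
E_B(\eta_{y_1}\cdots\eta_{y_m})=\frac{\pi_m(\mathbf y)}{(\alpha(B))_m}\,\eta(B)^m,
\qquad
\sum_{\mathbf y\in B^m}\pi_m(\mathbf y)=(\alpha(B))_m .
\]
Expanding $\eta(B)^m$, we get $E_Bf_F=f_{\sE_BF}$. The preimage of $\cP_{k-1}$ consists of the symmetrizations of functions that do not depend on the last coordinate. Its orthogonal complement among symmetric functions is $\cT_k$, because $\pi_k(\mathbf x,z)=\pi_{k-1}(\mathbf x)\,(\alpha_z+n_z(\mathbf x))$. The operators $\sE_B$ are orthogonal projections, so they preserve $\cT_k$. Hence, $\sum_Bw_B(1-\sE_B)$ on $\cT_k$ and $\cH$ on $\cQ_k$ are both similar to the operator induced by $\cH$ on $\cP_k/\cP_{k-1}$.
\end{proof}

\subsection{Functions of a partial sum}\label{sec:partial}
For $\varnothing\ne S\subsetneq V$, let $f_{S,k}$ be the normalized orthogonal polynomial of degree $k$ in the variable $\eta(S)$, with positive leading coefficient. Under $\gamma$, the variable $\eta(S)$ and the two vectors of energy fractions within $S$ and within $V\setminus S$ are independent. Hence, conditioning on $\eta(S)$ maps $\cP_m$ to polynomials of degree at most $m$ in $\eta(S)$. It follows that $f_{S,k}\in\cQ_k$, and that conditioning on $\eta(S)$ acts on $\cQ_k$ as the orthogonal projection onto the line spanned by $f_{S,k}$.

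\section{Proof of Theorem \ref{th:even}}\label{sec:even}

Let $\osc(\theta)=\max_x\theta_x-\min_x\theta_x$. For $p>0$, set
\[
m_p(t)\eqdef\sup_{\osc(\theta)=1}\E_\theta\big[\osc(\theta_t)^p\big].
\]
The hidden model commutes with the maps $\theta\mapsto c\theta+c'\one$, so $m_p(t+s)\le m_p(t)\,m_p(s)$. Also $e^{-t\sum_Bw_B}\le m_p(t)\le1$. Thus, the limit
\begin{equation}\label{eq:Lambda}
\Lambda(p)\eqdef-\lim_{t\to\infty}\frac1t\log m_p(t)=\sup_{t>0}\Big(-\frac1t\log m_p(t)\Big)
\end{equation}
exists and is finite. Up to its sign, it is a moment Lyapunov exponent in the sense of \cite{Arnold}. Since $\osc(\theta_t)$ never increases, $\Lambda$ is nondecreasing. By H\"older's inequality, it is concave.

\begin{proposition}\label{pr:Lambda}
For all $k\ge1$, we have $\omega_k\ge\Lambda(k)$, with equality if $k$ is even.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hidden}, there is a nonzero $g\in\cG_k$ with $\E_\theta\,g(\theta_t)=e^{-\omega_kt}g(\theta)$. Homogeneity and translation invariance give $|g|\le C\osc^k$. Choosing $\theta$ with $g(\theta)\ne0$, we obtain $\omega_k\ge\Lambda(k)$.

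If $k$ is even, the polynomial $g_0(\theta)=\sum_{x,y}(\theta_x-\theta_y)^k$ belongs to $\cG_k$ and satisfies $g_0\ge\osc^k$. Expanding $g_0$ in eigenfunctions of $\cK$ gives $m_k(t)\le Ce^{-\omega_kt}$. Hence, $\Lambda(k)\ge\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:even}]
Item (a) follows from Proposition \ref{pr:Lambda}, since $\Lambda$ is nondecreasing and concave.

We turn to (b). The function $f_{S,k}$ is fixed by $E_B$ whenever $B\subseteq S$ or $B\subseteq V\setminus S$. Using it as a test function, with $S$ a minimizer in \eqref{eq:mincut}, gives $\omega_k\le w_*$.

For the lower bound, write $\theta_t=A_t\theta_0$, where $A_t$ is a random stochastic matrix. Fix $o\in V$, and set
\[
C_t=\{x:A_t(x,o)>0\},\qquad d_t=\min_xA_t(x,o).
\]
Then $\osc(\theta_t)\le(1-d_t)\osc(\theta_0)$. The set $C_t$ starts from $\{o\}$ and absorbs every updated block that meets it. Until it equals $V$, it thus grows at rate at least $w_*$, and it can grow at most $n-1$ times. By \eqref{eq:Lambda} and dominated convergence, for every $t>0$,
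\[
\lim_{p\to\infty}\Lambda(p)\ge-\frac1t\log\P(d_t=0)\ge-\frac1t\log\P\big(\mathrm{Poisson}(w_*t)\le n-2\big).
\]
The right-hand side tends to $w_*$ as $t\to\infty$, so $\omega_k\to w_*$ by Proposition \ref{pr:Lambda}. The claim on the essential spectrum follows because each level is finite.
\end{proof}

\section{Proofs of Theorems \ref{th:graph} and \ref{th:hypergraph}}\label{sec:low}

\subsection{Levels four and higher}
We start with a moment inequality for Dirichlet averages.

\begin{lemma}\label{lem:moment}
Let $|B|\ge2$ and $\alpha_x\ge1$ for all $x\in B$. Then, for every $\theta\in\R^B$,
\[
\E\Big[\Big(\sum_{x\in B}U_x\theta_x\Big)^4\Big]\le\Big(\frac1{\alpha(B)}\sum_{x\in B}\alpha_x\theta_x^2\Big)^2 .
\]
\end{lemma}

\begin{proof}
Set $a=\alpha(B)\ge2$, $m=\bar\theta_B$ and $u=\theta-m$. Write $\langle\cdot\rangle$ for averages with the weights $\alpha_x/a$, and let $\sigma^2=\langle u^2\rangle$, $\mu_3=\langle u^3\rangle$, $\mu_4=\langle u^4\rangle$.

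Let $\tau=\sum_xU_xu_x$. If the $Y_x$ are independent $\mathrm{Gamma}(\alpha_x)$ variables, then $\sum_xY_xu_x$ has the law of $Y\tau$, with $Y\sim\mathrm{Gamma}(a)$ independent of $\tau$. Its $i$-th cumulant is $(i-1)!\,a\langle u^i\rangle$. Therefore, $\E\tau=0$ and
\[
\E\tau^2=\frac{\sigma^2}{a+1},\qquad
\E\tau^3=\frac{2\mu_3}{(a+1)(a+2)},\qquad
\E\tau^4=\frac{3a\sigma^4+6\mu_4}{(a+1)(a+2)(a+3)} .
\]

Every weight $\alpha_x/a$ is at least $1/a$, and $\langle u\rangle=0$. By Cauchy--Schwarz, $|u_x|\le R\sigma$ with $R=\sqrt{a-1}\ge1$. Hence, $\mu_4\le(a-1)\sigma^4$. Expanding $\langle(R\sigma\mp u)(u\pm\sigma/R)^2\rangle\ge0$ gives
\[
|\mu_3|\le(R-R^{-1})\,\sigma^3\le(a-2)\,\sigma^3 .
\]
Set $\kappa=\frac{a-2}{a+1}\in[0,1)$. For $a\ge2$, we have $5(9a-6)\le(a+1)(a+2)(a+3)$ and $8/(a+2)\le2$. Thus,
\[
\E\tau^4\le\tfrac15\sigma^4,\qquad 4\,|\E\tau^3|\le2\kappa\sigma^3 .
\]
Since $2-\frac6{a+1}=2\kappa$, we conclude that
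\[
(m^2+\sigma^2)^2-\E(m+\tau)^4
\ge\sigma^2\Big(2\kappa m^2-2\kappa|m|\sigma+\tfrac45\sigma^2\Big)
\ge\Big(\tfrac45-\tfrac\kappa2\Big)\sigma^4\ge0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:four}
If $\alpha_{\min}\ge1$, then $\Lambda(4)\ge\lambda$.
\end{proposition}

\begin{proof}
For $\theta\in\R^V$, $B\subseteq V$ and $z\in V$, define
\[
N_B(\theta)\eqdef\sum_{x,y\in B}\alpha_x\alpha_y\,(\theta_x-\theta_y)^4,
\qquad
v^z_x\eqdef(\theta_x-\theta_z)^2,\quad x\in V .
\]
We claim that
\begin{equation}\label{eq:N-identity}
N_B(\theta)=2\sum_{z\in B}\alpha_z\Var_B(v^z).
\end{equation}
With the notation of the previous proof, the left-hand side is $a^2(2\mu_4+6\sigma^4)$. On the other hand,
\[
\Var_B(v^z)=a\,\big(\mu_4-\sigma^4-4u_z\mu_3+4u_z^2\sigma^2\big),\qquad z\in B,
\]
and summing over $z$ proves \eqref{eq:N-identity}.

Write $N=N_V$. After an update of $B$, all entries in $B$ equal $\vartheta=\sum_{x\in B}U_x\theta_x$. Hence,
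\[
N(\theta)-\E N(\theta^B)=N_B(\theta)+2\sum_{z\notin B}\alpha_z\Big(\sum_{x\in B}\alpha_x\,(v^z_x)^2-\alpha(B)\,\E(\vartheta-\theta_z)^4\Big).
\]
By Lemma \ref{lem:moment}, applied to $\theta-\theta_z$, the term in parentheses is at least $\Var_B(v^z)$. Together with \eqref{eq:N-identity}, this gives
\[
N(\theta)-\E N(\theta^B)\ge2\sum_{z\in V}\alpha_z\Var_B(v^z).
\]
We now sum over $B$, apply \eqref{eq:RW} to each $v^z$, and use \eqref{eq:N-identity} with $B=V$:
\[
\cK N(\theta)\ge2\lambda\sum_{z\in V}\alpha_z\Var_V(v^z)=\lambda N(\theta).
\]
It follows that $\E_\theta N(\theta_t)\le e^{-\lambda t}N(\theta)$. Since $N$ is bounded above and below by positive multiples of $\osc^4$, the proof is complete.
\end{proof}

\subsection{At most one eigenvalue at levels two and three}
We equip functions on $V^m$ with the norm $\|\cdot\|_\otimes$ given by the product weights $\alpha_{x_1}\cdots\alpha_{x_m}$. The next inequality is the spectral gap bound for the Binomial splitting process, due to Quattropani and Sau \cite{QS} on graphs.

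\begin{lemma}\label{lem:tensor}
If $\phi:V^m\to\R$ has mean zero for the product weights, then
\[
\sum_Bw_B\,\|\phi-P_B^{\otimes m}\phi\|_\otimes^2\ge\lambda\,\|\phi\|_\otimes^2 .
\]
\end{lemma}

\begin{proof}
The mean-zero functions are the orthogonal sum of the spaces $\mathcal W_1,\ldots,\mathcal W_m$, where $\mathcal W_i$ consists of the functions of $x_1,\ldots,x_i$ with mean zero in $x_i$. Each $\mathcal W_i$ is preserved by the projections $P_B^{\otimes m}$. Moreover, $P_B^{\otimes m}$ is dominated by the projection $P_B$ acting on the $i$-th coordinate only. It remains to apply \eqref{eq:RW} in that coordinate.
\end{proof}

\begin{proposition}\label{pr:rank-one}
For all $\alpha$ and $w$, each of the levels two and three contains at most one eigenvalue smaller than $\lambda$.
\end{proposition}

\begin{proof}
Fix $k\in\{2,3\}$. By Lemma \ref{lem:particles} and the min-max principle, it suffices to prove that $\cE_k(F)\ge\lambda\|F\|_k^2$ for all $F\in\cT_k$ satisfying the single constraint
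\begin{equation}\label{eq:constraint}
\sum_x\alpha_x\,F(x,\ldots,x)=0 .
\end{equation}

For a permutation $\varsigma$ of $\{1,\ldots,k\}$ with $m$ cycles, let $F^\varsigma:V^m\to\R$ be obtained from $F$ by identifying the coordinates within each cycle. Since $(a)_2=a^2+a$ and $(a)_3=a^3+3a^2+2a$, we have
\[
\|F\|_k^2=\sum_\varsigma\|F^\varsigma\|_\otimes^2 .
\]
This identity holds for all functions on $V^k$. Moreover, $(\sE_BF)^\varsigma$ lies in the range of $P_B^{\otimes m}$. Hence,
\[
\|F-\sE_BF\|_k^2=\sum_\varsigma\|F^\varsigma-(\sE_BF)^\varsigma\|_\otimes^2
\ge\sum_\varsigma\|F^\varsigma-P_B^{\otimes m}F^\varsigma\|_\otimes^2 .
\]

By Lemma \ref{lem:tensor}, we only need to check that every $F^\varsigma$ has mean zero. For $k=2$, \eqref{eq:kernel} reads $\sum_z\alpha_zF(x,z)=-F(x,x)$, and the claim follows from \eqref{eq:constraint}. For $k=3$, it reads
\begin{equation}\label{eq:kernel-3}
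\sum_z\alpha_z\,F(x,y,z)=-F(x,x,y)-F(x,y,y).
\end{equation}
Taking $y=x$ and using \eqref{eq:constraint}, we see that $(x,z)\mapsto F(x,x,z)$ has mean zero. Then \eqref{eq:kernel-3} shows that $F$ has mean zero as well.
\end{proof}

\subsection{Level three on graphs}
In this subsection, $\alpha\equiv1$. We apply \eqref{eq:RW} to one-particle functions obtained by freezing coordinates, as was done for the inclusion process in \cite{KS1}. Freezing two coordinates is not enough here, and we add two further families of functions.

For a symmetric $F:V^3\to\R$, write $F_{xyz}=F(x,y,z)$ and
\[
W_{xy}\eqdef F_{xxy}+F_{xyy},\qquad Z_{xy}\eqdef F_{xxy}-F_{xyy}.
\]
Thus, $W$ is symmetric and $Z$ is antisymmetric. For $B\subseteq V$, define
\[
\Phi_B\eqdef2\sum_{u,u'\in V}\Var_B(F_{\cdot uu'})+\sum_{u\in V}\Var_B(W_{\cdot u})+\frac13\sum_{u\in V}\Var_B(Z_{\cdot u}).
\]

\begin{lemma}\label{lem:edge}
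If $|B|=2$, then $\Phi_B\le\|F-\sE_BF\|_3^2$.
\end{lemma}

\begin{proof}
Let $B=\{x,y\}$, so that $\Var_B(v)=\frac12(v_x-v_y)^2$. The weight $\pi_3$ equals $1$, $2$ or $6$ on triples with three, two or one distinct entries, respectively. We split both sides according to the sites outside $B$ that are involved.

\smallskip\noindent\emph{Two distinct sites $u,u'\notin B$.}
The ordered pair $(u,u')$ contributes $\frac32(F_{xuu'}-F_{yuu'})^2$ to the right-hand side, and $(F_{xuu'}-F_{yuu'})^2$ to the left-hand side.

\smallskip\noindent\emph{One site $u\notin B$.}
Set
\[
\delta=F_{xuu}-F_{yuu},\qquad s=F_{xxu}-F_{yyu},\qquad e=F_{xxu}-2F_{xyu}+F_{yyu}.
\]
On the right-hand side, the triples in which $u$ appears twice contribute $3\delta^2$. Among the triples in which $u$ appears once, each of the values $F_{xxu}$, $F_{xyu}$, $F_{yyu}$ has total weight $6$, so these contribute $6(s^2/2+e^2/6)=3s^2+e^2$. The three sums in $\Phi_B$ contribute, in order,
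\[
\delta^2+s^2+e^2,\qquad\tfrac12(s+\delta)^2,\qquad\tfrac16(s-\delta)^2 .
\]
Their total is at most $2\delta^2+2s^2+e^2$.

\smallskip\noindent\emph{No site outside $B$.}
Set
\[
p=\frac{F_{xxx}-F_{yyy}}2,\qquad q=\frac{F_{xxy}-F_{xyy}}2,\qquad r=\frac{F_{xxx}+F_{yyy}-F_{xxy}-F_{xyy}}2 .
\]
Each of the four values has total weight $6$, so the right-hand side receives $6r^2+12p^2+12q^2$. The three sums in $\Phi_B$ contribute, in order,
\[
2r^2+2(p-q)^2+8q^2,\qquad4r^2+4p^2,\qquad\tfrac43q^2 .
\]
The difference between the two sides is $6p^2+4pq+\frac23q^2=\frac23(3p+q)^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:global}
If $F\in\cT_3$, then $\Phi_V\ge\|F\|_3^2$.
\end{lemma}

\begin{proof}
We write $|\cdot|$ for the Euclidean norm of vectors and matrices. Set $h_x=F_{xxx}$, let $W^\circ$ be the off-diagonal part of $W$, and let $D$ be the sum of $F_{xyz}^2$ over the ordered triples of distinct sites. Then $|W|^2=|W^\circ|^2+4|h|^2$, and
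\[
\|F\|_3^2=D+6\sum_{x\ne y}F_{xxy}^2+6|h|^2,\qquad
\sum_{x,y,z}F_{xyz}^2=D+3\sum_{x\ne y}F_{xxy}^2+|h|^2 .
\]
By \eqref{eq:kernel-3}, $\sum_zF_{xyz}=-W_{xy}$. Using $\Var_V(v)=|v|^2-\frac1n(\sum_xv_x)^2$, we obtain
\begin{equation}\label{eq:global}
\Phi_V-\|F\|_3^2=D+\Big(1-\frac2n\Big)|W^\circ|^2-\frac{8|h|^2+|W\one|^2}{n}+\frac13\Big(|Z|^2-\frac{|Z\one|^2}n\Big).
\end{equation}

Set $\rho=W^\circ\one$ and $\zeta=Z\one$. Taking $y=x$ in \eqref{eq:kernel-3} gives $\sum_{z\ne x}F_{xxz}=-3h_x$, that is, $h=-\frac16(\rho+\zeta)$. Hence, $W\one=\rho+2h=\frac13(2\rho-\zeta)$, and
\[
8|h|^2+|W\one|^2=\tfrac23|\rho|^2+\tfrac13|\zeta|^2 .
\]
Since $Z$ is antisymmetric, the entries of $\zeta$ sum to zero. The matrix $(\zeta_x-\zeta_y)_{x,y}$ thus has squared norm $2n|\zeta|^2$, and its inner product with $Z$ is $2|\zeta|^2$. By Cauchy--Schwarz, $|Z|^2\ge\frac2n|\zeta|^2$. Also, $|\rho|^2\le n|W^\circ|^2$. Inserting these bounds in \eqref{eq:global}, we get
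\begin{equation}\label{eq:global-2}
\Phi_V-\|F\|_3^2\ge D+\Big(\frac13-\frac2n\Big)|W^\circ|^2 .
\end{equation}

Finally, for $x\ne y$, \eqref{eq:kernel-3} gives $\sum_{z\notin\{x,y\}}F_{xyz}=-2W_{xy}$. If $n=2$, this forces $W^\circ=0$. If $n\ge3$, it implies $D\ge\frac4{n-2}|W^\circ|^2$. In both cases, the right-hand side of \eqref{eq:global-2} is nonnegative.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:hypergraph}]
For $k\ge4$, Propositions \ref{pr:Lambda} and \ref{pr:four} and the monotonicity of $\Lambda$ give $\omega_k\ge\Lambda(k)\ge\Lambda(4)\ge\lambda$. Level one has no eigenvalue below $\lambda$, by definition. Levels two and three are covered by Proposition \ref{pr:rank-one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:graph}]
Let $F\in\cT_3$. By Lemma \ref{lem:edge}, inequality \eqref{eq:RW} and Lemma \ref{lem:global},
\[
\cE_3(F)\ge\sum_Bw_B\,\Phi_B\ge\lambda\,\Phi_V\ge\lambda\,\|F\|_3^2 .
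\]
Hence, $\omega_3\ge\lambda$ by Lemma \ref{lem:particles}. The other claims follow from Theorem \ref{th:hypergraph}.
\end{proof}

\section{Proofs of Theorem \ref{th:odd} and Corollary \ref{cor:classification}}\label{sec:odd}

\subsection{A solvable family}
Let $\alpha\equiv a$ and $V=S\sqcup R$, where $S=\{x,y\}$ and $|R|=m\ge1$. Given $\eps\ge0$, set
\begin{equation}\label{eq:family}
w_{V\setminus\{x\}}=w_{V\setminus\{y\}}=1,\qquad w_S=\eps,
\end{equation}
and give weight zero to all other blocks. For $k\ge1$, define
\[
\rho_k\eqdef\frac{(a)_k}{((m+1)a)_k},\qquad
c_k\eqdef\frac{(a)_k}{(2a)_k},\qquad
r_k\eqdef\Big(c_k\,\frac{(ma)_k}{((m+1)a)_k}\Big)^{1/2}.
\]

\begin{lemma}\label{lem:family}
For the weights \eqref{eq:family} and all $k\ge1$,
\[
\omega_k=2+\eps-\max\big\{1-(-1)^k\rho_k,\ \tau_k\big\},
\]
where $\tau_k$ is the larger root of the polynomial
\[
q_k(\tau)\eqdef\big(\tau-1-(-1)^k\rho_k\big)(\tau-\eps)-2\eps\,r_k^2 .
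\]
\end{lemma}

\begin{proof}
We compute the largest eigenvalue of $T=E_{V\setminus\{x\}}+E_{V\setminus\{y\}}+\eps E_S$ on $\cQ_k$. Abbreviate $f_x=f_{\{x\},k}$, $f_y=f_{\{y\},k}$ and $f_S=f_{S,k}$.

The conditional expectation $E_R$ given $(\eta_x,\eta_y)$ commutes with the three terms of $T$. On its kernel, the first two terms vanish, so $T\le\eps\le\tau_k$. On its range, the three conditional expectations condition on $\eta_x$, $\eta_y$ and $\eta(S)$, respectively. By Section \ref{sec:partial}, they are the projections onto $f_x$, $f_y$ and $f_S$.

We compute the inner products of these functions by comparing leading coefficients. Given $\eta_x$, we have $\eta_y=(1-\eta_x)\,\xi$ with $\xi\sim\mathrm{Beta}(a,ma)$. Thus,
\[
\langle f_x,f_y\rangle=(-1)^k\,\E\xi^k=(-1)^k\rho_k .
\]
Next, let $\ell_x,\ell_S>0$ be the leading coefficients of $f_x$ and $f_S$. Given $\eta(S)$, the ratio $\eta_x/\eta(S)$ is $\mathrm{Beta}(a,a)$. Given $\eta_x$, we have $\eta(S)=1-(1-\eta_x)(1-\xi)$. These two facts yield
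\[
\langle f_x,f_S\rangle=c_k\,\frac{\ell_x}{\ell_S}
=\frac{(ma)_k}{((m+1)a)_k}\,\frac{\ell_S}{\ell_x}.
\]
Hence, $\langle f_x,f_S\rangle=r_k$, and $\langle f_y,f_S\rangle=r_k$ by symmetry.

The nonzero eigenvalues of $T$ on the range of $E_R$ are therefore those of
\[
\begin{pmatrix}
1&(-1)^k\rho_k&r_k\\
(-1)^k\rho_k&1&r_k\\
\eps r_k&\eps r_k&\eps
\end{pmatrix}.
\]
The eigenvalues of this matrix are $1-(-1)^k\rho_k$ and the two roots of $q_k$.
\end{proof}

\subsection{Tuning the light block}

\begin{proof}[Proof of Theorem \ref{th:odd}]
In \eqref{eq:family}, choose
\begin{equation}\label{eq:eps}
\eps=\frac{\rho_j\,(1+\rho_j)}{\rho_j+r_j^2},
\qquad\text{so that}\qquad
1+\rho_j-\eps=\frac{\eps\,r_j^2}{\rho_j}>0 .
\end{equation}
Since $j$ is odd, $q_j(1+\rho_j)=0$. This is the larger root of $q_j$, because it exceeds both $1-\rho_j$ and $\eps$. By Lemma \ref{lem:family}, $\omega_j=1+\eps-\rho_j$.

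To obtain $\omega_k<\omega_j$, it now suffices that $q_k(1+\rho_j)<0$. By \eqref{eq:eps}, this is equivalent to
\begin{equation}\label{eq:criterion}
\Big(1-(-1)^k\,\frac{\rho_k}{\rho_j}\Big)\,r_j^2<2\,r_k^2 .
\end{equation}
As $m\to\infty$, we have $\rho_k/\rho_j\to0$, $r_j^2\to c_j$ and $r_k^2\to c_k$. Thus, \eqref{eq:odd-condition} implies \eqref{eq:criterion} for all large $m$.

Finally, $c_i\to\frac12$ as $a\to0$ for every $i\ge1$, so \eqref{eq:odd-condition} holds for small $a$. For $a=1$, we have $c_i=1/(i+1)$, and \eqref{eq:odd-condition} reads $k\le2j$.
\end{proof}

\begin{example}\label{ex:eleven}
Take $a=1$, $j=3$, $k=5$ and $m=9$, so that $n=11$. Then
\[
\rho_3=\frac1{220},\quad\rho_5=\frac1{2002},\quad r_3^2=\frac3{16},\quad r_5^2=\frac3{28},\quad\eps=\frac{17}{715}.
\]
Inequality \eqref{eq:criterion} reads $\frac{101}{91}\cdot\frac3{16}<\frac3{14}$, that is, $1414<1456$. Hence, $\omega_5<\omega_3=53/52$.
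\end{example}

\begin{proof}[Proof of Corollary \ref{cor:classification}]
If $j<k$, the claim follows from Theorem \ref{th:even}(a) when $j$ is even, and from Theorem \ref{th:odd} when $j$ is odd. If $j>k$, take $\eps=0$ in \eqref{eq:family}. By Lemma \ref{lem:family}, $\omega_i=1-\rho_i$ is then strictly increasing in $i$, so $\omega_j>\omega_k$.
\end{proof}

\section{Sharpness and remaining cases}\label{sec:final}

\subsection{The complete graph}
Let $n\ge3$ and $\alpha\equiv a$, and give weight one to every pair, so that $\lambda=n/2$. For $k=2,3$, the permutation-invariant elements of $\cG_k$ are the multiples of $\sum_x(\theta_x-\bar\theta_V)^k$. These two polynomials are thus eigenfunctions of $\cK$. Evaluating at the indicator of a site shows that the eigenvalues are, respectively,
\[
n-1-\frac{a+1}{2a+1}\,(n-2)
\qquad\text{and}\qquad
n-1-\frac{a+2}{2(2a+1)}\,(n-4).
\]
For $a=1$, they equal $(n+1)/3$ and $n/2+1$. So the exceptional eigenvalue in Theorem \ref{th:graph} does occur, and $\lambda$ in \eqref{eq:intro-main} cannot be replaced by $c\lambda$ for any $c>1$. For $a<1$ and $n$ large, both eigenvalues are smaller than $n/2$. Hence, Theorem \ref{th:graph} fails for $\alpha\equiv a$ with any $a<1$.

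\subsection{Open cases}
For $\alpha\equiv1$, our results decide whether $\omega_j\le\omega_k$ holds on all hypergraphs, except in two cases.
\begin{enumerate}[(a)]
\item For $(j,k)=(1,3)$, we proved the inequality only on graphs, because Lemma \ref{lem:edge} is specific to blocks of size two. On hypergraphs, the concavity of $\Lambda$, Proposition \ref{pr:four} and the bound $\omega_2\ge\frac23\lambda$ of \cite[Section 1.2]{CQS} give
\[
\omega_3\ge\Lambda(3)\ge\tfrac12\,(\omega_2+\omega_4)\ge\tfrac56\,\lambda .
\]
\item For odd $j\ge3$ and $k>2j$, we have neither a proof nor a counterexample.
\end{enumerate}
Theorems \ref{th:graph}, \ref{th:hypergraph} and \ref{th:odd} suggest that, for $\alpha\equiv1$, odd $j$ and $k>j$, the inequality is universally valid exactly when $k\ge2j+1$.

\end{document}
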